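\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand\Ric{\mathrm{Ric}}
\newcommand\Hess{\operatorname{Hess}}
\newcommand\II{\mathrm{II}}
\newcommand\R{\mathbb{R}}
\newcommand\E{\mathbb{E}}
\newcommand\vd{\mathrm{d}}
\newcommand\e{\mathrm{e}}

\title{An elementary proof of the uniform gradient estimate\\
for Dirichlet heat semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the uniform gradient estimate of Cheng, Thalmaier and
Thompson for the Dirichlet heat semigroup on a complete Riemannian manifold with
boundary. It applies the maximum principle to one explicit function, and uses
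neither stochastic calculus nor the distance to the boundary. The constant
improves, and one of the two Ricci curvature assumptions is removed.
\end{abstract}

\section{Introduction}

Let $M$ be a connected $d$-dimensional Riemannian manifold with smooth boundary
$\partial M$, complete as a metric space but possibly non-compact. Given a smooth
vector field $Z$, put $L:=\Delta+Z$ and write $P^D_t$ for the Dirichlet semigroup
generated by $\frac12L$.

Wang \cite{Wang04} used coupling to bound $\|dP^D_tu\|_\infty/\|u\|_\infty$ in
terms of lower bounds for the Ricci curvature of $M$ and the mean curvature of
$\partial M$. Cheng, Thalmaier and Thompson \cite{CTT} later obtained the explicit
estimate stated below as Corollary~\ref{cor:CTT}. Our aim is to give a simpler
proof of their theorem, with its constant and in its full generality.

The proof in \cite{CTT} has two parts. First, a Bismut formula for the diffusion
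stopped at $\partial M$ reduces the problem to a bound on the normal derivative of
the survival probability. That bound is then taken from Arnaudon, Thalmaier and
Wang \cite[Subsection~2.2]{ATW}. It rests on the Laplacian comparison theorem for
the distance to the boundary, on Kendall's It\^o formula across the cut locus, and
on an asymptotic analysis of the first passage law of Brownian motion with drift.

We need none of these tools, because we never estimate the gradient on the
boundary separately. For $v=P^D_tu$, the heat equation on $\partial M$ says that
$|\nabla v|$ satisfies a Robin condition, whose coefficient is the mean curvature
corrected by the drift. Since the inward derivative of $|v|$ is $|\nabla v|$,
adding a multiple of $|v|$ to $|\nabla v|$ turns this condition into a Neumann
inequality. After multiplying by $t$ and adding a convex function of $v$, chosen
to complete a square, we have a subsolution which is initially non-positive. The
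fact that it stays non-positive gives Theorem~\ref{thm:main}, and the theorem of
\cite{CTT} follows by comparing constants.

The ingredients are classical. Combining the gradient with a convex function of
the solution is Bernstein's method; see \cite{BL96} for semigroup arguments of
this kind without boundary. Computing the normal derivative of the gradient from
the equation, and offsetting the curvature term by a function of the solution,
belongs to the $P$-function method of Payne and others \cite{Sperb}. For parabolic
problems on Euclidean domains see Payne and Philippin \cite{PP} and, with no sign
condition on the mean curvature, \cite{PPV}. On manifolds with compact mean-convex
boundary, Kunikawa and Sakurai \cite{KS} used the same boundary identity to prove
estimates of Souplet--Zhang type with dimensional constants. Our weight $t$
corresponds to the linear weight in the Bismut formula of \cite{ATW,CTT}, and we
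handle non-compactness by Gaffney's cut-off argument \cite{Gaffney}. What we add
is the function \eqref{eq:F}, which allows these ideas to reach the constant of
\cite{CTT}.

The proof is in Subsection~\ref{ss:D}. In Subsection~\ref{ss:N} we explain why we
do not also reprove the Neumann estimate of \cite{CTT}: with the hypothesis
printed there, it fails on a Euclidean ball. Subsection~\ref{ss:iso} records an
isoperimetric consequence of Theorem~\ref{thm:main}.

\section{Gradient estimates for diffusion semigroups}

Write $M^\circ$ for the interior of $M$, $\rho$ for the Riemannian distance, $N$
for the inward unit normal and $\mathcal B_b(M)$ for the bounded Borel functions.
Integrals are taken with respect to the Riemannian measures. We set
\[
\Ric^Z(X,X):=\Ric(X,X)-\langle\nabla_XZ,X\rangle,\qquad
\II(X,Y):=-\langle\nabla_XN,Y\rangle,\qquad
H_{\partial M}:=\operatorname{tr}\II,
\]
so that $H_{\partial M}=d-1$ for the Euclidean unit ball, and
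$\square:=\partial_t-\frac12L$.

\subsection{Dirichlet boundary}\label{ss:D}

By definition $P^D_tu(x)=\E^x[1_{\{t<\tau\}}u(X_t)]$, where $\tau$ is the lifetime
in $M^\circ$ of the $\frac12L$-diffusion $X$. Equivalently, $v:=P^D_tu$ is the
bounded pointwise limit of the solutions $v_n$ of the Dirichlet heat equation on
smooth domains $\Omega_n\Subset M^\circ$ increasing to $M^\circ$. We use the
following standard facts, which involve no curvature assumption. The operators
$P^D_t$ form a semigroup, given by sub-probability measures $P^D_t(x,\cdot)$ on
$M^\circ$. By local parabolic regularity \cite{LSU}, $v$ is smooth on
$(0,\infty)\times M$, with $\square v=0$ and $v|_{\partial M}=0$, and it is smooth
up to $t=0$ if $u\in C_c^\infty(M^\circ)$.

\begin{theorem}\label{thm:main}
Let $Z$ be bounded, and let $K,\alpha\geq0$ be constants such that
\[
\Ric^Z\geq-K\quad\text{on }M,\qquad
H_{\partial M}-\langle Z,N\rangle\geq-2\alpha\quad\text{on }\partial M.
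\]
Then for all $u\in\mathcal B_b(M)$ and $0<s\leq t$,
\[
\|dP^D_tu\|_\infty\leq\frac{\e^{Ks/2}}{\sqrt s}\,B(\alpha\sqrt s)\,\|u\|_\infty,
\qquad\text{where}\quad
B(a):=\begin{cases}1+a,&0\leq a\leq\frac12,\\[1mm]
2a+\frac1{4a},&a\geq\frac12.\end{cases}
\]
\end{theorem}

\begin{proof}
Since $P^D_t=P^D_sP^D_{t-s}$, we may take $s=t$. We may also take
$u\in C_c^\infty(M^\circ)$ with $|u|\leq1$. Indeed, a bound
$|P^D_tu(x)-P^D_tu(y)|\leq\Lambda\rho(x,y)$ for all such $u$ says that
$P^D_t(x,\cdot)-P^D_t(y,\cdot)$ has total variation at most $\Lambda\rho(x,y)$, so
it extends to all Borel $u$ with $|u|\leq1$. Put
\[
v:=P^D_tu\in[-1,1],\qquad w:=\e^{-Kt/2}|\nabla v|\leq|\nabla v|.
\]
The computations of Steps 1 and 2 take place on the set $\{w>0\}$.

\medskip\noindent
\emph{Step 1: $w+2\alpha|v|$ is a Neumann subsolution.}
Bochner's formula gives
\[
2|\nabla v|\,\square|\nabla v|
=\big|\nabla|\nabla v|\big|^2-|\Hess v|^2-\Ric^Z(\nabla v,\nabla v)
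\leq K|\nabla v|^2,
\]
so $\square w\leq0$. By convexity $\square\sqrt{v^2+\varepsilon}\leq0$, and letting
$\varepsilon\downarrow0$ gives Kato's inequality $\square|v|\leq0$, valid at each
time in the sense of distributions in the interior.

On $\partial M$ we have $\nabla v=(Nv)N$, so the tangential part of $\Hess v$ is
$-(Nv)\II$. Hence
\[
0=2\partial_tv=Lv=\Hess v(N,N)-\big(H_{\partial M}-\langle Z,N\rangle\big)Nv .
\]
As $|\nabla v|\,N|\nabla v|=(Nv)\Hess v(N,N)$, this yields
$Nw=(H_{\partial M}-\langle Z,N\rangle)w\geq-2\alpha w$. Near a boundary point at
which $w>0$ the function $v$ does not change sign, so $|v|$ is smooth there and
$N|v|=|\nabla v|\geq w$. Altogether,
\begin{equation}\label{eq:sub}
\square\big(w+2\alpha|v|\big)\leq0,\qquad N\big(w+2\alpha|v|\big)\geq0.
\end{equation}

\medskip\noindent
\emph{Step 2: completing a square.}
Fix $m>\alpha$ and define two even functions on $[-1,1]$ by
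\[
b(r):=\alpha+m-2\alpha|r|,\qquad G''=\frac1{2b},\quad G(\pm1)=0 .
\]
Then $b\geq m-\alpha>0$, $G'(0)=0$ and $G(0)\leq G\leq0$. Consider
\begin{equation}\label{eq:F}
F:=t\big(w-b(v)\big)+G(v).
\end{equation}
The function $w-b(v)$ differs from $w+2\alpha|v|$ by a constant. Also
$\square G(v)=-\frac12G''(v)|\nabla v|^2$ and $NG(v)=G'(0)Nv=0$. So \eqref{eq:sub}
gives
\begin{equation}\label{eq:Fsub}
\square F\leq w-b(v)-\frac{w^2}{4b(v)}=-\frac{(w-2b(v))^2}{4b(v)}\leq0,
\qquad NF\geq0 .
\end{equation}

\medskip\noindent
\emph{Step 3: the maximum principle.}
We show that $F\leq0$. The positive part $f:=F^+$ is locally Lipschitz on
$[0,\infty)\times M$, and
\begin{equation}\label{eq:f}
f\leq t\big(w-(m-\alpha)\big)^+\leq t|\nabla v| .
\end{equation}
Thus $f$ vanishes at $t=0$, and its support lies in $\{w>0\}$, where
\eqref{eq:Fsub} holds. Fix $o\in M$ and put
$\eta:=\min\{1,(R-\rho(o,\cdot))^+\}$, which has compact support by completeness.
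Test $\square F\leq0$ against $2\eta^2f$ and use Green's formula, recalling that
$F$ is smooth near $\partial M\cap\{w>0\}$. The boundary term is
$-\int_{\partial M}\eta^2f\,NF\leq0$, so for almost every $t$,
\[
\frac{\vd}{\vd t}\int_M\eta^2f^2
\leq\int_M\Big(-\eta^2|\nabla f|^2
+\eta f\,\langle\eta Z-2\nabla\eta,\nabla f\rangle\Big)
\leq c\int_Mf^2,\qquad c:=\tfrac14\big(\|Z\|_\infty+2\big)^2 .
\]
Integrating and letting $R\to\infty$, we find that $E(t):=\int_Mf(t,\cdot)^2$
satisfies $E(t)\leq c\int_0^tE(r)\,\vd r$. By Gronwall's lemma $E=0$, provided
that $E$ is integrable on each interval $[0,T]$. This is clear if $M$ is compact.
In general, the approximations $v_n$ satisfy
\[
\frac{\vd}{\vd t}\int_{\Omega_n}v_n^2=\int_{\Omega_n}v_nLv_n
\leq-\frac12\int_{\Omega_n}|\nabla v_n|^2
+\frac12\|Z\|_\infty^2\int_{\Omega_n}v_n^2 ,
\]
whence
$\int_0^T\!\int_{\Omega_n}|\nabla v_n|^2\leq2\e^{\|Z\|_\infty^2T/2}\int_Mu^2$.
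This bound passes to $v$ by weak lower semicontinuity, and \eqref{eq:f} then gives
the required integrability.

\medskip\noindent
\emph{Step 4: the constant.}
From $F\leq0$ we get $w\leq\alpha+m-G(0)/t$. By Taylor's formula,
\[
-G(0)=\int_0^1\frac{1-r}{2b(r)}\,\vd r\leq\frac1{4m}.
\]
For the inequality, note that the integrand has the non-increasing derivative
$-(m-\alpha)/(2b(r)^2)$. It is therefore concave, and its mean is at most its
value at $r=\frac12$. Thus
\[
\e^{-Kt/2}|\nabla v|\leq\inf_{m>\alpha}\Big(\alpha+m+\frac1{4mt}\Big)
=\frac{B(\alpha\sqrt t)}{\sqrt t},
\]
the infimum being approached as $m\downarrow\max\{\alpha,1/(2\sqrt t)\}$.
\end{proof}

We now recover the theorem of \cite[Subsection~2.2]{CTT}. The assumption
$\Ric\geq K_0$ is retained only to match the original statement.

\begin{corollary}[Cheng, Thalmaier and Thompson]\label{cor:CTT}
Let $Z$ be bounded, and let $\Ric^Z\geq K_Z$, $\Ric\geq K_0$ and
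$H_{\partial M}\geq\theta$ with constants $K_Z,K_0,\theta$. Put
\begin{align*}
\alpha_0&:=\frac12\Big(\max\Big\{\theta^-,\sqrt{(d-1)K_0^-}\Big\}
+\|Z\|_\infty\Big),\\
C(s)&:=\sqrt{\frac2\pi}
+\sqrt s\,\alpha_0\min\Big\{2,\,1+\alpha_0\sqrt{\frac s{2\pi}}\Big\}.
\end{align*}
Then for all $u\in\mathcal B_b(M)$ and $0<s\leq t$,
\[
\|dP^D_tu\|_\infty\leq\frac{\e^{K_Z^-s/2}}{\sqrt s}
\Big(C(s)+\frac1{4C(s)}\Big)\|u\|_\infty .
\]
\end{corollary}

\begin{proof}
Theorem~\ref{thm:main} applies with $K=K_Z^-$ and $\alpha=\alpha_0$. Write
$a=\alpha_0\sqrt s$ and $k=1/\sqrt{2\pi}=0.3989\ldots$, so that
$C:=C(s)=2k+\min\{2a,a+ka^2\}$. We check that $C+\frac1{4C}>B(a)$.

Let $a\geq1$. Minimizing the quadratic gives $C-2a\geq2k-\frac1{4k}>\frac16$.
Since $x+\frac1{4x}$ increases for $x\geq\frac12$,
\[
C+\frac1{4C}\geq2a+\frac16+\frac1{9a}>2a+\frac1{4a}=B(a).
\]

Let $a\leq1$. Then $B(a)\leq1+a+\frac14a^2$, because for $a\geq\frac12$ we have
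$B(a)-1-a=(2a-1)^2/(4a)$ and $0\leq2a-1\leq a^2$. Using
$\frac C9+\frac1{4C}\geq\frac13$ and $C=2k+a+ka^2$, we obtain
\[
C+\frac1{4C}-B(a)\geq\frac13+\frac89C-1-a-\frac{a^2}4
\geq\frac1{25}-\frac a9+\frac{a^2}{10}>0,
\]
as the last quadratic has negative discriminant.
\end{proof}

\begin{remark}
For $K=0$ and $\alpha>0$, the coefficient in Theorem~\ref{thm:main} tends to
$2\alpha$ as $s\to\infty$, and this limit is optimal. Indeed, on $M=[0,\infty)$
with $Z=2\alpha\,\partial_x$, the function $u(x)=1-\e^{-2\alpha x}$ satisfies
$P^D_tu=u$, $\|u\|_\infty=1$ and $\|du\|_\infty=2\alpha$.
\end{remark}

\subsection{Neumann boundary}\label{ss:N}

Let $P^N_t$ be the Neumann semigroup of $\frac12L$, and let $\phi\in C_b^2(M)$
satisfy $\inf\phi=1$ and $\II\geq-N\log\phi$. Subsection~2.3 of \cite{CTT}, in the
arXiv version, asserts that
\begin{equation}\label{eq:Nhyp}
\Ric^Z+2L\log\phi-2|\nabla\log\phi|^2\geq K_\phi
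\end{equation}
implies, for all $t>0$ and $u\in\mathcal B_b(M)$,
\begin{equation}\label{eq:Nclaim}
\|dP^N_tu\|_\infty\leq\sqrt{\frac2\pi}
\Big(\frac{K_\phi}{\e^{K_\phi t}-1}\Big)^{1/2}\|\phi\|_\infty\|u\|_\infty .
\end{equation}
This implication does not hold in general.

\begin{example}
Let $M$ be the closed unit ball of $\R^d$ with $d\geq5$, and take $Z=0$ and
$\phi(x)=\e^{|x|^2/2}$. Then $\inf\phi=1$ and $\II=1=-N\log\phi$, and
\eqref{eq:Nhyp} holds with $K_\phi=2d-2$. So the right-hand side of
\eqref{eq:Nclaim} is $O(\e^{-(d-1)t})$ as $t\to\infty$. On the other hand, the
first positive Neumann eigenvalue $\lambda$ of $-\Delta$ satisfies
\[
\lambda\leq\frac{\int_M|\nabla x_1|^2}{\int_Mx_1^2}=d+2<2d-2 .
\]
For a corresponding eigenfunction $u$ we have
$\|dP^N_tu\|_\infty=\e^{-\lambda t/2}\|du\|_\infty$, which violates
\eqref{eq:Nclaim} for large $t$.
\end{example}

The example exploits the factor $2$ in front of $L\log\phi$ in \eqref{eq:Nhyp}.
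For Neumann estimates in terms of $L\log\phi-2|\nabla\log\phi|^2$, see Cheng and
Lin \cite{CL}.

\subsection{Application: an isoperimetric inequality}\label{ss:iso}

Let $Z=\nabla V$ with $V$ smooth, and let $\mu$ and $\mu_\partial$ be the volume
and area measures weighted by $\e^V$. Denote by $\kappa^D$ the infimum of
$\mu_\partial(\partial A)/\mu(A)$ over bounded smooth connected domains
$A\subset M$. Denote by $\lambda_1^D$ the infimum of $\mu(|\nabla u|^2)/\mu(u^2)$
over non-zero $u\in C_c^\infty(M)$ vanishing on $\partial M$.

\begin{corollary}
Under the assumptions of Theorem~\ref{thm:main},
\[
\kappa^D\geq\frac{1-\e^{-1}}{c}\Big(\sqrt{\lambda_1^D}\wedge\lambda_1^D\Big),
\qquad\text{where}\quad c:=\e\,\Big(2\alpha+\sqrt{(K\vee1)/2}\Big).
\]
\end{corollary}

\begin{proof}
By \cite[Theorem~1.2]{Wang04}, the inequality holds for any $c>0$ such that
$\|dP^D_{2t}u\|_\infty\leq c\,(t\wedge1)^{-1/2}\|u\|_\infty$ for all $t>0$ and
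$u\in\mathcal B_b(M)$. Since $B(a)\leq1+2a$, Theorem~\ref{thm:main} gives this
bound on choosing $s=2\min\{t,1/(K\vee1)\}$, as in \cite{CTT}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ATW}
M.~Arnaudon, A.~Thalmaier and F.-Y.~Wang,
Gradient estimates on Dirichlet and Neumann eigenfunctions,
\emph{Int. Math. Res. Not.} (2020); arXiv:1710.10832.

\bibitem{BL96}
D.~Bakry and M.~Ledoux,
L\'evy--Gromov's isoperimetric inequality for an infinite dimensional diffusion
generator, \emph{Invent. Math.} \textbf{123} (1996), 259--281.

\bibitem{CL}
L.-J.~Cheng and F.-Y.~Lin,
Gradient estimates for Neumann semigroups on manifolds with boundary under
unbounded curvature conditions, arXiv:2606.31491.

\bibitem{CTT}
L.-J.~Cheng, A.~Thalmaier and J.~Thompson,
Uniform gradient estimates on manifolds with a boundary and applications,
\emph{Anal. Math. Phys.} (2018), doi:10.1007/s13324-018-0228-6; arXiv:1803.08844.

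\bibitem{Gaffney}
M.~P.~Gaffney,
The conservation property of the heat equation on Riemannian manifolds,
\emph{Comm. Pure Appl. Math.} \textbf{12} (1959), 1--11.

\bibitem{KS}
K.~Kunikawa and Y.~Sakurai,
Yau and Souplet--Zhang type gradient estimates on Riemannian manifolds with
boundary under Dirichlet boundary condition, arXiv:2012.09374.

\bibitem{LSU}
O.~A.~Ladyzhenskaya, V.~A.~Solonnikov and N.~N.~Ural'tseva,
\emph{Linear and Quasi-linear Equations of Parabolic Type},
American Mathematical Society, 1968.

\bibitem{PP}
L.~E.~Payne and G.~A.~Philippin,
Decay bounds for solutions of second order parabolic problems and their
derivatives III, \emph{Z. Anal. Anwendungen} \textbf{23} (2004), 809--818.

\bibitem{PPV}
L.~E.~Payne, G.~A.~Philippin and S.~Vernier Piro,
Decay bounds for solutions of second order parabolic problems and their
derivatives IV, \emph{Appl. Anal.} \textbf{85} (2006),
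doi:10.1080/00036810500276530.

\bibitem{Sperb}
R.~P.~Sperb, \emph{Maximum Principles and Their Applications},
Academic Press, 1981.

\bibitem{Wang04}
F.-Y.~Wang,
Gradient estimates of Dirichlet heat semigroups and application to isoperimetric
inequalities, \emph{Ann. Probab.} \textbf{32} (2004), 424--440.

\end{thebibliography}

\end{document}
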